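\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\ve}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\A}{\mathcal A}
\newcommand{\M}{\mathcal M}
\newcommand{\Ric}{\mathcal R}
\newcommand{\Ob}{\overline\Omega}
\newcommand{\dd}{\,{\rm d}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}

\title{A short proof of the first eigenpair asymptotics\\
for singularly perturbed Neumann problems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the first eigenpair of a second order elliptic operator with
small diffusion and the Neumann boundary condition. Piatnitski, Rybalko and
Rybalko found the limit of the eigenvalue and the logarithmic asymptotics of
the eigenfunction when the Aubry set is a finite union of hyperbolic fixed
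points and limit cycles lying in the domain or on its boundary. We give a
short proof of their theorem under the same hypotheses. One explicit family
of test functions serves for all four kinds of components and for both
bounds on the eigenvalue. The proof needs no expansion of the distance
function, no nearly optimal trajectories, no existence or stability theory
for Riccati equations, and no auxiliary eigenvalue problem.
\end{abstract}

\section{Introduction}

We are concerned with the behaviour, as $\ve\to0$, of the spectral problem
\begin{equation}\label{Pr}
\ve a_{ij}(x)\frac{\partial^2u_\ve}{\partial x_i\partial x_j}
+b_i(x)\frac{\partial u_\ve}{\partial x_i}+c(x)u_\ve=\lambda_\ve u_\ve
\quad\text{in }\Omega,
\qquad
\frac{\partial u_\ve}{\partial\nu}=0\quad\text{on }\partial\Omega,
\end{equation}
where $\Omega\subset\R^N$ is a bounded domain with outward unit normal
$\nu$. By the Krein--Rutman theorem, the eigenvalue $\lambda_\ve$ with the
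largest real part is real and simple and has a positive eigenfunction
$u_\ve$. This pair describes the associated parabolic problem for large
times. When $c$ is not constant, $u_\ve$ may concentrate exponentially. One
then wants to know where it concentrates and what the limit of
$\lambda_\ve$ is.

For the Dirichlet condition such questions go back to the large deviation
theory of Freidlin and Wentzell \cite{FW} and to the comparison arguments of
Devinatz, Ellis and Friedman \cite{DEF}. Kifer \cite{K80} computed the
contribution of hyperbolic points and cycles of the drift, and he included
a zero order term in \cite{K90}.

The viscosity solution approach to the logarithm of a solution was developed
in \cite{EI}, and it was applied to a Neumann eigenfunction in \cite{Pe}. On
the torus, the selection of a vanishing viscosity limit by the hyperbolic
components of an Aubry set was studied in \cite{AIPS,GS}. Dirichlet problems
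with oscillating coefficients were treated in \cite{PR,PRR14}.

For problem \eqref{Pr} with a gradient drift, the limit of $\lambda_\ve$ was
found in \cite{CL,PZZ}. General drifts, with hyperbolic points and cycles
both in $\Omega$ and on $\partial\Omega$, were treated by Piatnitski, Rybalko
and Rybalko \cite{PRR}. Their result is Theorem~\ref{Main} below. More recent
papers deal with planar inward pointing drifts in another scaling \cite{LLZ}
and with cooperative systems on an interval \cite{Liu}.

The purpose of this paper is to simplify the proof of Theorem~\ref{Main}.
From \cite{PR,PRR} we keep the logarithmic transformation, the notion of a
significant component, and the comparison of subsolutions with the action by
Fenchel's inequality. We also keep the form of the test functions: they are
perturbations of a solution of a Riccati equation, corrected at order $\ve$
along a cycle. Most of \cite{PRR} is spent on showing that these functions
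enclose the limit of $-\ve\log u_\ve$. This is done separately for the four
kinds of components, by constructing nearly optimal trajectories. It relies
on the theory of algebraic and periodic Riccati equations and on trace
formulas from \cite{PR,PRR14}. The lower bound for $\lambda_\ve$ then
requires a second, penalized, spectral problem. Two observations make these
ingredients unnecessary.

First, one does not have to enclose the limit from above. If $q\ge0$ is a
supersolution of the limit equation that vanishes exactly on a component,
then so is $q+Kq^2$. The new function has the same Hessian on the component,
and for large $K$ it dominates $-\ve\log u_\ve$ on the boundary of a
neighbourhood. The maximum principle then gives the sharp lower bound for
$\lambda_\ve$ directly, at every component.

Second, the Riccati equation has two explicit solutions
$\Gamma_+\ge0\ge\Gamma_-$. Since the equation is quadratic, its residual at
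$\Gamma_++\delta(\Gamma_+-\Gamma_-)$ is $\delta(1+\delta)$ times a positive
definite matrix. This gives supersolutions for $\delta>0$ and subsolutions
for $-1<\delta<0$. The trace formula follows by differentiating a
determinant. Inverse Gramians and the gap between the extreme solutions of a
Riccati equation are classical in control theory, see \cite{Kl,Wi,BLW}. The
few facts we need about them are proved in Section~\ref{SecLin}.

We also replace the Bernstein estimate of \cite{PRR} by Harnack's inequality
at scale $\ve$. This is a familiar device, used for a related purpose in
\cite{Liu}. Apart from textbook elliptic theory, the only result we quote is
Ishii's representation formula \cite{I}, which is a starting point of
\cite{PRR} as well. No statement from \cite{PR,PRR14,PRR} is assumed.

\section{Setting of the problem and the main result}

The standing assumptions are the following.
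\begin{itemize}
\item[({\bf a1})] $\Omega\subset\R^N$, $N\ge2$, is a bounded domain of class
$C^2$.
\item[({\bf a2})] The coefficients $a_{ij}$, $b_i$, $c$ belong to
$C^2(\Ob)$.
\item[({\bf a3})] The matrix $a=(a_{ij})$ is symmetric and uniformly
positive definite.
\end{itemize}
By elliptic regularity $u_\ve\in W^{2,p}(\Omega)$ for all $p<\infty$ and
$u_\ve\in C^2(\Omega)\cap C^1(\Ob)$. By Hopf's lemma $u_\ve>0$ in $\Ob$. We
normalize $\max u_\ve=1$ and set $W_\ve=-\ve\log u_\ve$, so that
$\min W_\ve=0$. Write $a:D^2\Phi=a_{ij}\partial_i\partial_j\Phi$ and
\[
H(p,x)=a(x)p\cdot p-b(x)\cdot p,\qquad
F_\ve[\Phi]=-a:D^2\Phi+\frac1\ve H(\nabla\Phi,x)+c .
\]
Problem \eqref{Pr} becomes
\begin{equation}\label{Log}
F_\ve[W_\ve]=\lambda_\ve\quad\text{in }\Omega,\qquad
\partial_\nu W_\ve=0\quad\text{on }\partial\Omega,
\end{equation}
and the limit problem is
\begin{equation}\label{HJ}
H(\nabla W,x)=0\quad\text{in }\Omega,\qquad
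\partial_\nu W=0\quad\text{on }\partial\Omega .
\end{equation}
A function $W\in C(\Ob)$ is a viscosity solution of \eqref{HJ} if the
following holds for all smooth $\Phi$. At a maximum point $x$ of $W-\Phi$,
either $H(\nabla\Phi(x),x)\le0$, or $x\in\partial\Omega$ and
$\partial_\nu\Phi(x)\le0$. At a minimum point the same alternative holds
with both inequalities reversed.

The Legendre transform of $H$ is
$L(v,x)=\frac14a^{-1}(v+b)\cdot(v+b)\ge0$. By a \emph{path} we mean a
solution of the Skorokhod problem, that is, an absolutely continuous curve
$\eta:[0,T]\to\Ob$, $T>0$, together with integrable $v$ and $\alpha$ such
that
\[
\dot\eta+\alpha\,\nu(\eta)=v,\qquad\alpha\ge0,\qquad
\alpha=0\ \text{ when }\eta\in\Omega .
\]
Its \emph{action} is $\int_0^TL(-v,\eta)\dd t$. The distance $d_H(x,y)$ is
the infimum of the actions of paths from $x$ to $y$. The Aubry set $\A_H$
consists of the points $x$ such that, for every $T_0>0$, the actions of
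paths from $x$ to $x$ with $T>T_0$ have infimum zero.

Our Hamiltonian is continuous, convex and coercive, and constants solve
\eqref{HJ}. Therefore Ishii's theorem \cite[Section~6, Theorem~6.8]{I}
applies: every viscosity solution of \eqref{HJ} satisfies
\begin{equation}\label{Rep}
W(x)=\min_{y\in\A_H}\{W(y)+d_H(x,y)\},\qquad x\in\Ob .
\end{equation}

On $\partial\Omega$ put $b_\nu=b\cdot\nu$ and $b_\tau=b-b_\nu\nu$. The
hypotheses on the Aubry set are those of \cite{PRR}.
\begin{itemize}
\item[({\bf h1})] $\A_H$ has finitely many connected components $\A_k$. Each
is a point or a closed curve, and is contained either in $\Omega$ or in
$\partial\Omega$.
\item[({\bf h2})] If $\A_k\subset\Omega$, it is a hyperbolic fixed point or
a hyperbolic limit cycle of $\dot x=b(x)$.
\item[({\bf h3})] If $\A_k\subset\partial\Omega$, then $b_\nu>0$ on $\A_k$,
and $\A_k$ is a hyperbolic fixed point or a hyperbolic limit cycle of the
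equation $\dot x=b_\tau(x)$ on $\partial\Omega$.
\end{itemize}
Let $\xi(t)$ be a solution of the corresponding equation that runs along
$\A_k$. For a fixed point, let $\mu_i$ be the eigenvalues of the linearized
vector field (in the tangent plane, if $\A_k\subset\partial\Omega$), and set
\begin{equation}\label{SigP}
\sigma(\A_k)=c(\xi)-\sum_{{\rm Re}\,\mu_i>0}{\rm Re}\,\mu_i .
\end{equation}
For a cycle of minimal period $P$, let $\Theta_i$ be the eigenvalues of the
linearized Poincar\'e map, and set
\begin{equation}\label{SigC}
\sigma(\A_k)=\frac1P\int_0^Pc(\xi(t))\dd t
-\frac1P\sum_{|\Theta_i|>1}\log|\Theta_i| .
\end{equation}
Eigenvalues are counted with multiplicity. Note that \eqref{SigP} is
\eqref{SigC} with $P=1$ and $\Theta_i=e^{\mu_i}$.

\begin{thm}[\cite{PRR}]\label{Main}
Assume {\rm({\bf a1})--({\bf a3})} and {\rm({\bf h1})--({\bf h3})}. Then
\begin{equation}\label{Max}
\lim_{\ve\to0}\lambda_\ve=\max_k\sigma(\A_k).
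\end{equation}
If only one component $\M$ realizes this maximum, then $W_\ve$ converges
uniformly in $\Ob$ to $d_H(\cdot,\M)$, which is the maximal viscosity
solution of \eqref{HJ} that vanishes on $\M$.
\end{thm}

We record some elementary properties of $d_H$. It is nonnegative and
satisfies the triangle inequality. Any two points $x,y\in\Ob$ are joined in
$\Ob$ by a curve of length at most $C|x-y|$. Following this curve at unit
speed gives $d_H(x,y)\le C|x-y|$, so $d_H$ is continuous.

The curve $\xi(t)$ is a path of zero action: take $v=b(\xi)$, with
$\alpha=b_\nu(\xi)$ in the boundary case. Hence $d_H=0$ on $\A_k\times\A_k$.
So $d_H(x,\A_k)$ and $d_H(\A_k,x)$ can be computed using any point of
$\A_k$, and by \eqref{Rep} every solution $W$ has a constant value $W(\A_k)$
on $\A_k$. Finally,
\begin{equation}\label{Gap}
d_H(x,\A_k)+d_H(\A_k,x)>0\qquad\text{for }x\notin\A_H .
\end{equation}
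Otherwise we could go from $x$ to $\A_k$, follow $\xi$ for as long as we
like, and return to $x$, all with arbitrarily small action.

\section{The vanishing viscosity limit}\label{SecLim}

All the estimates for $\lambda_\ve$ come from the following form of the
maximum principle. Local extrema, and neighbourhoods of the components, are
understood relative to $\Ob$.

\begin{lem}\label{Touch}
Let $\Phi$ be of class $C^2$ near $x_0\in\Ob$.
\begin{itemize}
\item[\rm(i)] If $W_\ve-\Phi$ has a local maximum at $x_0$, and either
$x_0\in\Omega$ or $\partial_\nu\Phi(x_0)\ge0$, then
$\lambda_\ve\ge F_\ve[\Phi](x_0)$.
\item[\rm(ii)] If $W_\ve-\Phi$ has a local minimum at $x_0$, and either
$x_0\in\Omega$ or $\partial_\nu\Phi(x_0)\le0$, then
$\lambda_\ve\le F_\ve[\Phi](x_0)$.
\end{itemize}
In particular, $\min c\le\lambda_\ve\le\max c$.
\end{lem}

\begin{proof}
Suppose that (i) fails. By \eqref{Log}, the function $V=W_\ve-\Phi$
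satisfies
\[
a:D^2V+\frac1\ve\bigl(b-a\nabla(W_\ve+\Phi)\bigr)\cdot\nabla V
=F_\ve[\Phi]-\lambda_\ve>0
\]
in $\Omega$ near $x_0$. So $V$ has no interior local maximum there. Thus
$x_0\in\partial\Omega$, and $V<V(x_0)$ at nearby points of $\Omega$. Hopf's
lemma gives $0<\partial_\nu V(x_0)=-\partial_\nu\Phi(x_0)$, a contradiction.
Part (ii) is proved in the same way. For the last claim take $\Phi=0$.
\end{proof}

Next we choose coordinates that respect the boundary condition. Let $r$ be
the signed distance to $\partial\Omega$, positive in $\Omega$. It is $C^2$
near $\partial\Omega$ \cite[Lemma~14.16]{GT}, and $\nabla r=-\nu$ on
$\partial\Omega$. Under ({\bf a1}) the nearest point projection is only
$C^1$, so we mollify it, in the manner of the regularized distance
\cite{Lie}.

\begin{lem}\label{Coord}
Any $C^2$ coordinates $z'$ on an open part of $\partial\Omega$ have a $C^2$
extension such that $\partial_\nu z'=0$ on $\partial\Omega$. Then $(z',r)$
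are $C^2$ coordinates near that part, and $\partial_\nu=-\partial/\partial r$
at $r=0$.
\end{lem}

\begin{proof}
Extend $\nu$ to a $C^1$ vector field $n$ on $\R^N$, and fix
$\chi\in C_0^\infty(\R^N)$ with $\int\chi=1$. Put
$h(x,s)=s\int n(x+sw)\chi(w)\dd w$. Integration by parts gives
\[
\partial_{x_i}h=-\int n(x+sw)\,\partial_i\chi\dd w,\qquad
\partial_sh=\int n(x+sw)\bigl(\chi-{\rm div}(w\chi)\bigr)\dd w .
\]
These derivatives are $C^1$, so $h$ is $C^2$. Hence the map
$\pi(x)=x+h(x,r(x))$ is $C^2$ near $\partial\Omega$. On $\partial\Omega$ it
satisfies $\pi(x)=x$ and $D\pi=I-\nu\otimes\nu$. Take any $C^2$ extension of
$z'$ and compose it with $\pi$. The remaining claims follow from the inverse
function theorem and $\partial_\nu r=-1$.
\end{proof}

\begin{lem}\label{Comp}
For small $\ve$ the functions $W_\ve$ are uniformly bounded. Every sequence
$\ve\to0$ has a subsequence along which $W_\ve$ converges uniformly in $\Ob$
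to a viscosity solution $W$ of \eqref{HJ} with $\min W=0$.
\end{lem}

\begin{proof}
We use Harnack's inequality in the form \cite[Corollary~9.25]{GT}. Let
$u\ge0$ be a $W^{2,N}$ solution in a ball $B_{2R}$ of a uniformly elliptic
nondivergence equation with measurable coefficients. Suppose that the first
and zero order coefficients are bounded by $K/R$ and $K/R^2$. Then
$\sup_{B_R}u\le C\inf_{B_R}u$, where $C$ depends only on $N$, $K$ and the
ellipticity constants.

Divide \eqref{Pr} by $\ve$. Since $\lambda_\ve$ is bounded, the inequality
applies to $u_\ve$ on balls with radius of order $\ve$. Near
$\partial\Omega$ we first pass to one of finitely many charts from
Lemma~\ref{Coord} and extend $u_\ve$ evenly in $r$. Because
$\partial_ru_\ve=0$ at $r=0$, the extension is in $W^{2,N}$, and it solves an
equation of the same type. We obtain $|W_\ve(x)-W_\ve(y)|\le C\ve$ for
$|x-y|\le\ve$. Chaining these bounds along a curve gives
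\[
|W_\ve(x)-W_\ve(y)|\le C(|x-y|+\ve),\qquad x,y\in\Ob .
\]
As $\min W_\ve=0$, any sequence $W_\ve$ with $\ve\to0$ is bounded and
equicontinuous, so it has a uniformly convergent subsequence.

Let $W$ be its limit, and let $W-\Phi$ have a maximum at $x_0$, which we may
assume strict. Suppose that $x_0\in\Omega$ or $\partial_\nu\Phi(x_0)>0$.
Lemma~\ref{Touch}(i) applies at maximum points $x_\ve\to x_0$ of
$W_\ve-\Phi$. Multiplying its conclusion by $\ve$ and letting $\ve\to0$, we
get $H(\nabla\Phi(x_0),x_0)\le0$. Minima are treated in the same way.
\end{proof}

\section{Upper and lower bounds for the eigenvalue and selection of the limit
solution}\label{SecMain}

Fix a sequence $\ve\to0$ along which $\lambda_\ve\to\lambda$ and
$W_\ve\to W$ uniformly. By Lemmas~\ref{Touch} and~\ref{Comp}, it suffices to
identify $\lambda$ and $W$ for every such sequence. We do this in four steps.

\medskip
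\noindent{\it Step I: Significant components.}
Put $V_k=W(\A_k)+d_H(\cdot,\A_k)$. By \eqref{Rep}, $W=\min_kV_k$. Choose a
set of indices $J$, minimal with respect to inclusion, such that
\begin{equation}\label{J}
W=\min_{k\in J}V_k\quad\text{in }\Ob .
\end{equation}
Let $j\ne k$ belong to $J$. If $V_j(y)\le W(\A_k)$ for some $y\in\A_k$, then
$V_j\le d_H(\cdot,y)+V_j(y)\le V_k$ everywhere, and $k$ could be removed from
$J$. Thus $V_j>V_k$ on $\A_k$. By continuity, for every $k\in J$,
\begin{equation}\label{Sign}
W=W(\A_k)+d_H(\cdot,\A_k)\quad\text{in a neighbourhood of }\A_k .
\end{equation}
In the terminology of \cite{PRR}, these components are significant.

\medskip
\noindent{\it Step II: The upper bound.}
The test functions for both bounds are supplied by the next lemma, which is
proved in Sections~\ref{SecLin} and~\ref{SecTest}. It concerns only the
coefficients near one component, and does not involve $W$.

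\begin{lem}\label{Test}
Let $\M$ be a component of $\A_H$, and let $0<|\delta|<1$. In a neighbourhood
of $\M$ there are $C^2$ functions $q$, $\psi$, $\rho$, with zero normal
derivatives on $\partial\Omega$, that have the following properties.
\begin{itemize}
\item[\rm(i)] $\rho=0$ on $\M$, $\rho>0$ off $\M$, and
$|\nabla\rho|^2\le C\rho$.
\item[\rm(ii)] $q=0$ and $\nabla q=0$ on $\M$. If $\delta>0$, then $q>0$ off
$\M$.
\item[\rm(iii)] $(\sign\delta)\,H(\nabla q,x)\ge\kappa\rho$ for some
$\kappa>0$.
\item[\rm(iv)] $|c-a:D^2q+b\cdot\nabla\psi-\sigma(\M)|\le C|\delta|$ on $\M$.
\end{itemize}
The constant $C$ does not depend on $\delta$.
\end{lem}

For any fixed $C^2$ function $\phi$ we have, uniformly near $\M$,
\begin{equation}\label{Exp}
F_\ve[\phi-\ve\psi]=\frac1\ve H(\nabla\phi,x)+g_\phi+O(\ve),\qquad
g_\phi=c-a:D^2\phi+(b-2a\nabla\phi)\cdot\nabla\psi .
\end{equation}
The function $g_\phi$ is continuous. By (ii) and (iv),
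$|g_q-\sigma(\M)|\le C|\delta|$ on $\M$.

Now let $\M=\A_k$ with $k\in J$, and take $-1<\delta<0$. We claim that
\begin{equation}\label{Below}
f:=q+\rho^2\le d_H(\cdot,\M)\quad\text{near }\M .
\end{equation}
By (i) and (iii), $H(\nabla f,x)\le-\kappa\rho+O(\rho^{3/2})\le0$ on the
closure of a small open neighbourhood $U$ of $\M$. We may assume that
$\overline U\cap\A_H=\M$. Let $\partial U$ denote the boundary of $U$
relative to $\Ob$. By \eqref{Gap},
\[
\omega:=\min_{y\in\partial U}\{d_H(\M,y)+d_H(y,\M)\}>0 .
\]
Consider a path from $x\in U$ to $\M$. If it stays in $U$, then
$\partial_\nu f=0$ and Fenchel's inequality give
\[
f(x)=-\int_0^T\nabla f(\eta)\cdot v\dd t
\le\int_0^T\bigl(L(-v,\eta)+H(\nabla f(\eta),\eta)\bigr)\dd t
\le\int_0^TL(-v,\eta)\dd t .
\]
Otherwise it passes through some $y\in\partial U$, and its action is at least
\[
d_H(x,y)+d_H(y,\M)\ge\omega-d_H(\M,x).
\]
The right-hand side exceeds $f(x)$ for $x$ near $\M$, because $f$ and
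$d_H(\M,\cdot)$ are continuous and vanish on $\M$. This proves \eqref{Below}.

Shrink $U$ so that \eqref{Sign} and \eqref{Below} hold on $\overline U$. Then
$W-q\ge W(\M)+\rho^2$ on $\overline U$, with equality on $\M$. So for small
$\ve$ the function $W_\ve-(q-\ve\psi)$ attains its minimum over $\overline U$
in $U$. By Lemma~\ref{Touch}(ii), \eqref{Exp} and (iii),
\[
\lambda_\ve\le\max_{\overline U}\Bigl(g_q-\frac{\kappa\rho}\ve\Bigr)+O(\ve).
\]
Since $\rho>0$ off $\M$, the right-hand side tends to
$\max_\M g_q\le\sigma(\M)+C|\delta|$. Letting $\delta\to0$, we obtain
\begin{equation}\label{Up}
\lambda\le\sigma(\A_k)\qquad\text{for every }k\in J .
\end{equation}

\medskip
\noindent{\it Step III: The lower bound.}
Let $\M$ be any component, and take $0<\delta<1$. Fix an open neighbourhood
$U$ of $\M$ on whose closure Lemma~\ref{Test} holds. Put $\phi=q+Kq^2$. Since
$q>0$ on $\partial U$ and the $W_\ve$ are uniformly bounded, we can fix $K>0$
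so that $\phi\ge W_\ve+1$ on $\partial U$ for all small $\ve$. On $\M$ we
have $\phi=0\le W_\ve$. So for small $\ve$ the function
$W_\ve-(\phi-\ve\psi)$ attains its maximum over $\overline U$ in $U$.

We have $\nabla\phi=s\nabla q$ with $s=1+2Kq\ge1$, and therefore
\[
H(\nabla\phi,x)=sH(\nabla q,x)+s(s-1)\,a\nabla q\cdot\nabla q\ge\kappa\rho .
\]
Also $g_\phi=g_q$ on $\M$, since $q^2$ vanishes there together with its first
and second derivatives. By Lemma~\ref{Touch}(i) and \eqref{Exp},
\[
\lambda_\ve\ge\min_{\overline U}\Bigl(g_\phi+\frac{\kappa\rho}\ve\Bigr)
+O(\ve).
\]
The right-hand side tends to $\min_\M g_q\ge\sigma(\M)-C\delta$. Letting
$\delta\to0$, we obtain
\begin{equation}\label{Low}
\lambda\ge\sigma(\A_k)\qquad\text{for every }k .
\end{equation}

\medskip
\noindent{\it Step IV: Identification of the limit.}
The set $J$ is not empty. So \eqref{Up} and \eqref{Low} prove \eqref{Max},
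and they show that every component $\A_k$ with $k\in J$ realizes the maximum.
If $\M$ is the only such component, then \eqref{J} reads
$W=W(\M)+d_H(\cdot,\M)$. Since $\min W=0$, we have $W(\M)=0$. Thus
$W=d_H(\cdot,\M)$, and this function solves \eqref{HJ} by Lemma~\ref{Comp}.
By \eqref{Rep}, any solution that vanishes on $\M$ is at most
$d_H(\cdot,\M)$. This completes the proof of Theorem~\ref{Main}.
\hfill$\square$

\section{Construction of test functions: the linearized problem}
\label{SecLin}

Let $B(t)$ and $Q(t)$ be continuous $P$-periodic $m\times m$ matrices, with
$Q$ symmetric and positive definite. For a symmetric matrix $\Gamma(t)$ put
\[
\Ric[\Gamma]=4\Gamma Q\Gamma-\Gamma B-B^*\Gamma-\dot\Gamma .
\]

\begin{lem}\label{Mat}
Suppose that no Floquet multiplier $\Theta_i$ of $\dot z=B(t)z$ has modulus
one. Then there are symmetric $P$-periodic $C^1$ matrices $\Gamma_+\ge0$ and
$D>0$ such that
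\begin{gather}
\Ric[\Gamma_++\delta D]=4\delta(1+\delta)\,DQD\qquad\text{for all }
\delta\in\R,\label{Line}\\
2\int_0^P\tr(Q\Gamma_+)\dd t=\sum_{|\Theta_i|>1}\log|\Theta_i| .
\label{Trace}
\end{gather}
If $B$ and $Q$ are constant, then so are $\Gamma_+$ and $D$.
\end{lem}

\begin{proof}
Choose a real fundamental matrix $Y(t)$ of $\dot z=Bz$ such that
$Y(t+P)=Y(t)\,{\rm diag}(T_+,T_-)$, where the eigenvalues of $T_+$ lie outside
the unit circle and those of $T_-$ lie inside. Split the rows of $Y^{-1}$
into the corresponding blocks $Z_+$ and $Z_-$. Then
\[
\dot Z_\pm=-Z_\pm B,\qquad Z_\pm(t+P)=T_\pm^{-1}Z_\pm(t).
\]
In particular $Z_\pm(t)$ decays exponentially as $t\to\pm\infty$. Define
\[
S_\pm(t)=4\int_t^{\pm\infty}Z_\pm QZ_\pm^*\dd s,\qquad
\Gamma_\pm=Z_\pm^*S_\pm^{-1}Z_\pm,\qquad D=\Gamma_+-\Gamma_- .
\]
An empty block is understood to give $\Gamma_\pm=0$ and determinant $1$.

The rows of $Z_\pm$ are linearly independent, so $S_+>0$ and $S_-<0$. Hence
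$\Gamma_+\ge0\ge\Gamma_-$, and $D>0$ because $\ker Z_+\cap\ker Z_-=\{0\}$.
Next,
\begin{equation}\label{Per}
S_\pm(t+P)=T_\pm^{-1}S_\pm(t)(T_\pm^{-1})^*,
\end{equation}
so $\Gamma_\pm$ are $P$-periodic. For constant coefficients the same $Y$
works for every $P>0$, so in that case $\Gamma_\pm$ are constant.

From $\dot S_\pm=-4Z_\pm QZ_\pm^*$ we get
\[
\dot\Gamma_\pm=-B^*\Gamma_\pm-\Gamma_\pm B+4\Gamma_\pm Q\Gamma_\pm,
\]
that is, $\Ric[\Gamma_\pm]=0$. Thus $\Ric[\Gamma_++\delta D]$ is a quadratic
polynomial in $\delta$, with leading coefficient $4DQD$, that vanishes at
$\delta=0$ and at $\delta=-1$. This is \eqref{Line}. Finally,
\[
\frac{\rm d}{{\rm d}t}\log\det S_+=\tr(S_+^{-1}\dot S_+)=-4\tr(Q\Gamma_+).
\]
By \eqref{Per}, the integral of the left-hand side over a period equals
$-2\log|\det T_+|$. This gives \eqref{Trace}.
\end{proof}

\section{Construction of test functions: points and cycles in $\Omega$ and on
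$\partial\Omega$}\label{SecTest}

It remains to prove Lemma~\ref{Test}. We write the formulas for a cycle on
$\partial\Omega$, in coordinates $(\theta,z,r)$. The other three cases are
obtained by deleting variables. If $\M\subset\Omega$, omit $r$ and all terms
containing it. If $\M$ is a point, omit $\theta$ and put $P=1$; the matrices
below are then constant. For a boundary cycle in the plane there is no
variable $z$, and the terms containing it are absent.

\medskip
\noindent{\it Coordinates.}
Let $\Sigma$ be whichever of $\Omega$ and $\partial\Omega$ contains $\M$. Near
$\M$ choose $C^2$ coordinates $(\theta,z)\in(\R/P\mathbb Z)\times\R^m$ on
$\Sigma$ in which $\xi(t)=(t,0)$.

For a point this is just a local chart. For a cycle, note that $\xi\in C^2$
and that $\Sigma$ is orientable. So the orthogonal complement of $\dot\xi(t)$
in the tangent space of $\Sigma$ has a continuous periodic basis
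$e_1(t),\dots,e_m(t)$. In the boundary case add $e_0(t)=\nu(\xi(t))$. Replace
these vectors by uniformly close smooth periodic ones. The map
\[
(\theta,z,s)\mapsto\xi(\theta)+\sum_{i=1}^mz_ie_i(\theta)+se_0(\theta)
\]
(with no $s$ in the interior case) is then a $C^2$ diffeomorphism onto a
neighbourhood of $\M$ in $\R^N$. Since $e_0$ is transversal to
$\partial\Omega$, the functions $(\theta,z)$ restrict to coordinates on
$\Sigma$.

If $\Sigma=\partial\Omega$, extend these coordinates by Lemma~\ref{Coord}.
Then $\M=\{z=0,\ r=0\}$, and $\partial_\nu\theta=0$, $\partial_\nu z=0$ on
$\partial\Omega$.

The functions $b\cdot\nabla\theta$ and $b\cdot\nabla z$ are $C^1$. On $\Sigma$
they are the components of the vector field in ({\bf h2}) or ({\bf h3}),
because $b\cdot\nabla$ and $b_\tau\cdot\nabla$ agree on functions with zero
normal derivative. Therefore, uniformly as $x\to\M$,
\begin{equation}\label{Drift}
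\begin{gathered}
b\cdot\nabla\theta=1+O(|z|+r),\qquad
b\cdot\nabla z=B(\theta)z+o(|z|)+O(r),\\
b\cdot\nabla r=-b_\nu(\xi(\theta))+o(1),
\end{gathered}
\end{equation}
with a continuous periodic matrix $B$. The Floquet multipliers of
$\dot z=B(t)z$ are the numbers $\Theta_i$ in \eqref{SigC}, with
$\Theta_i=e^{\mu_i}$ for a point. By hyperbolicity none of them has modulus
one. Put
\[
Q_{ij}(t)=(a\nabla z_i\cdot\nabla z_j)(\xi(t)),
\]
and let $\Gamma_+$ and $D$ be given by Lemma~\ref{Mat}.

\medskip
\noindent{\it The functions.}
Let $0<|\delta|<1$. By \eqref{Line}, the matrix $\Gamma=\Gamma_++\delta D$
satisfies the strict inequalities
\begin{equation}\label{Strict}
(\sign\delta)\,\Ric[\Gamma]>0,\qquad\text{and}\qquad
\Gamma>0\ \text{ if }\delta>0 .
\end{equation}
For a cycle we replace $\Gamma$ by a smooth periodic symmetric matrix, so
close to it in $C^1$ that \eqref{Strict} and the bound
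$|\Gamma-\Gamma_+|\le C|\delta|$ still hold.

By \eqref{SigC} and \eqref{Trace}, the continuous periodic function
\[
G(t)=c(\xi(t))-2\tr\bigl(Q(t)\Gamma_+(t)\bigr)-\sigma(\M)
\]
has mean zero. So there is a smooth periodic $\Psi$ with
$|\dot\Psi+G|\le|\delta|$. For a point $G=0$, and we take $\Psi=0$. Define
\[
q=\Gamma(\theta)z\cdot z+\delta r^2,\qquad
\psi=\Psi(\theta),\qquad
\rho=|z|^2+r^2 .
\]
These functions are $C^2$ and have zero normal derivatives on
$\partial\Omega$. Properties (i) and (ii) of Lemma~\ref{Test} are immediate.

To check (iii), observe that
\[
\nabla q=2(\Gamma z)_i\nabla z_i+(\dot\Gamma z\cdot z)\nabla\theta
+2\delta r\nabla r .
\]
Together with \eqref{Drift} this gives, as $x\to\M$,
\begin{align*}
a\nabla q\cdot\nabla q&=4Q\Gamma z\cdot\Gamma z+o(|z|^2+r),\\
b\cdot\nabla q&=2\Gamma z\cdot Bz+\dot\Gamma z\cdot z
-2\delta\,b_\nu(\xi(\theta))\,r+o(|z|^2+r).
\end{align*}
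Subtracting, we find
\[
H(\nabla q,x)=\Ric[\Gamma]z\cdot z+2\delta\,b_\nu(\xi(\theta))\,r
+o(|z|^2+r).
\]
By \eqref{Strict} and $b_\nu>0$, there is $\kappa>0$ such that
$(\sign\delta)H(\nabla q,x)\ge\kappa(|z|^2+r)\ge\kappa\rho$ near $\M$. This is
(iii).

Finally, at the point $\xi(t)$ we have $b\cdot\nabla\psi=\dot\Psi$ and
$a:D^2q=2\tr(Q\Gamma)+2\delta\,a\nabla r\cdot\nabla r$. Hence
\[
c-a:D^2q+b\cdot\nabla\psi-\sigma(\M)
=G+\dot\Psi-2\tr\bigl(Q(\Gamma-\Gamma_+)\bigr)
-2\delta\,a\nabla r\cdot\nabla r=O(|\delta|).
\]
This is (iv), and the proof of Lemma~\ref{Test} is complete.
\hfill$\square$

\end{document}
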